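# Threshold Analysis of the Semidefinite Program for Overcomplete Independent Component Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** In classical independent component analysis (ICA), whitening makes the mixing matrix orthogonal. In overcomplete ICA this is impossible, and one must find $k>p$ unit vectors $d_1,\dots,d_k\in\mathbb R^p$ from the subspace $W=\mathrm{span}\{d_jd_j^\top\}$. Podosinnikova, Perry, Wein, Bach, d'Aspremont and Sontag proposed to maximize $\langle G,B\rangle$ over positive semidefinite $B\in W$ of trace one. For uniformly random components and a random rank-one $G$, they proved that the maximizer is some $d_jd_j^\top$ when $k<(2-\varepsilon)p\log p$. They conjectured that recovery persists up to $k=p^2/4$.

We disprove this conjecture and find the true thresholds. The transition occurs at
$$k=8p\log p\quad\text{for Gaussian }G,\qquad k=8p\log^2p\quad\text{for random rank-one }G.$$
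No non-scalar objective chosen independently of the components succeeds beyond $k=Cp\log^5p$. The recovery results rest on a sharp criterion for fitting a positive definite quadratic form to prescribed values at random points.

## 1 Introduction

### 1.1 Motivation and main objective

ICA is a basic model in signal processing and unsupervised learning. One observes samples of $x=\sum_{j=1}^k\alpha_jd_j$, where the sources $\alpha_j$ are independent and non-Gaussian and the *components* $d_j\in\mathbb R^p$ are unknown unit vectors. The model is overcomplete when $k>p$.

Every Hessian of the cumulant generating function of $x$ is a linear combination of the *atoms* $d_jd_j^\top$. This gives access to
$$W=\mathrm{span}\{d_1d_1^\top,\dots,d_kd_k^\top\},$$
and it remains to locate the atoms inside $W$. The OverICA method of Podosinnikova et al. (2019) does this by choosing a matrix $G$ and solving
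$$\max\ \langle G,B\rangle\quad\text{subject to}\quad B\in W,\quad \operatorname{tr}B=1,\quad B\succeq0. \tag{1.1}$$

As in their analysis, we assume that $W$ is known exactly and that $d_1,\dots,d_k$ are independent and uniform on the unit sphere. We say that (1.1) *succeeds* if an atom is its unique maximizer, and that it *fails* if no atom is a maximizer.

Podosinnikova et al. proved success for $k<(2-\varepsilon)p\log p$ when $G=uu^\top$ with $u$ random. From simulations with Gaussian $G$, they conjectured a phase transition at $k=p^2/4$. They also linked (1.1) to the ellipsoid fitting problem, whose threshold is now known to be $p^2/4$. We address three questions.

1. At which $k$ does (1.1) stop recovering a component?
2. Can a better objective, or repeated draws of the objective, extend this range substantially?
3. How much prior information about a component is needed to recover it beyond this range?

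### 1.2 Notations

We write $\|A\|$, $\|A\|_F$ and $\|A\|_*$ for the operator, Frobenius and nuclear norms. Logarithms are natural. "With high probability" (w.h.p.) means with probability $1-o(1)$ as the dimension grows, and all statements are for large dimension. The constants $C,c>0$ may change from line to line and depend only on the fixed parameters $\varepsilon,\delta$. We write $a\prec b$, or $a=O_\prec(b)$, if $|a|$ is at most $b$ times a constant power of the logarithm of the dimension.

### 1.3 Organization of the paper

Section 2 states the results, Section 3 compares them with earlier work, and Section 4 collects tools. Sections 5 and 6 prove failure, and Section 7 proves recovery. The technical lemmas are proved in the appendix.

## 2 Our main contributions

### 2.1 The choice of $G$

Only the symmetric part of $G$ affects (1.1). If that part is a multiple of the identity, every feasible point is optimal.

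**Definition 2.1.** An objective $G$ is *oblivious* if it is independent of the components and its symmetric part is almost surely not a multiple of the identity.

**Example 2.2 (Gaussian objective).** The entries of $G$ are i.i.d. $N(0,1)$. This is the choice in the experiments behind the conjecture. Since only the projection of $G$ onto $W$ matters, it is equivalent to drawing a standard Gaussian element of $W$.

**Example 2.3 (Rank-one objective).** Here $G=uu^\top$ for a unit vector $u$ independent of the components. This is the choice in the theorem of Podosinnikova et al.

### 2.2 Main theoretical results

**Theorem 2.4.** *Fix $\varepsilon\in(0,1)$. Let $k_*=8p\log p$ for the Gaussian objective and $k_*=8p\log^2p$ for the rank-one objective.*

1. *If $k\le(1-\varepsilon)k_*$, then w.h.p. the atom with the largest value of $d_j^\top Gd_j$ is the unique maximizer of (1.1).*
2. *If $k\ge(1+\varepsilon)k_*$, then w.h.p. (1.1) fails.*

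Thus the conjecture is false for both objectives. Part 1 follows from a result on ellipsoid fitting with prescribed values.

**Theorem 2.5.** *Fix $\varepsilon,\delta\in(0,1)$. Let $w_1,\dots,w_n$ be i.i.d. uniform unit vectors in $\mathbb R^q$, with $n\le q^{2-\delta}$. Let $t_1,\dots,t_n\in[\log^{-2}q,\,4]$ be deterministic and satisfy*
$$\sum_{j=1}^n(\sqrt{t_j}-1)^2\le(1-\varepsilon)q. \tag{2.1}$$
*With probability $1-o(1)$, uniformly in $n$ and $t$, the following holds. For every $r\in\mathbb R^n$ with $\|r\|_\infty+\|r\|_2/\sqrt q\le q^{-\delta/4}$, there is $Z\succ0$ such that $w_j^\top Zw_j=t_j+r_j$ for all $j$.*

The factor $1-\varepsilon$ in (2.1) cannot be replaced by $1+\varepsilon$. Otherwise the proof of part 1 of Theorem 2.4 would contradict part 2.

### 2.3 Interpretation of results

**Remark 2.6 (Origin of the constants).** Center the values $d_j^\top Gd_j$ and scale them to unit variance. We construct a feasible signed combination of atoms whose value is about $\frac12\sqrt{k/p}$. The best single atom has value about $\sqrt{2\log k}$ for the Gaussian objective and $\sqrt2\log k$ for the rank-one objective. The thresholds are the points where these values cross.

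**Remark 2.7 (Comparison with ellipsoid fitting).** Fitting an ellipsoid to Gaussian points prescribes values on the sphere with relative fluctuations of order $p^{-1/2}$. The sum in (2.1) then reaches order $p$ only with order $p^2$ points. A certificate for (1.1) must fit values with relative fluctuations of order $\log^{-1/2}p$ or $\log^{-1}p$, so the sum reaches $p$ much earlier.

**Remark 2.8 (Comparison with the simulations).** The experiments behind the conjecture have $10\le p\le50$. In that range $8p\log p$ exceeds $p(p+1)/2$, the dimension of the space of symmetric matrices. It stays above $p^2/4$ until $p$ passes $160$. Those experiments therefore could not display the asymptotic threshold.

### 2.4 Arbitrary objectives

**Theorem 2.9.** *There is an absolute constant $C_0$ such that, for $k\ge C_0\,p\log^5p$, the program (1.1) fails with probability $1-o(1)$, uniformly over all oblivious objectives.*

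The best threshold of an oblivious objective therefore lies between $8p\log^2p$ and $C_0p\log^5p$. We do not determine its exact logarithmic factor.

### 2.5 Random restarts or an informed start?

One may redraw $u$ until an atom appears. The next theorem quantifies the cost.

**Theorem 2.10.** *Fix $\varepsilon,\delta\in(0,1)$. For the rank-one objective and $(8+\varepsilon)p\log^2p\le k\le p^2$,*
$$\mathbb P(\text{some atom is a maximizer})\le k\exp\Big(-(1+o(1))\sqrt{k/(8p)}\Big).$$
*If also $k\le p^{2-\delta}$, the probability of success obeys the matching lower bound.*

Hence polynomially many independent restarts do not suffice once $k/(p\log^2p)\to\infty$. A weakly informed choice of $u$ does suffice.

**Theorem 2.11.** *Fix $\varepsilon,\delta\in(0,1)$ and let $p\le k\le p^{2-\delta}$. Let $u$ and $d_1$ be deterministic unit vectors, let $d_2,\dots,d_k$ be i.i.d. uniform, and let $G=uu^\top$. Put*
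$$\tau=\max\big\{2\log k,\ \sqrt{k/(2p)}\big\}.$$
*If $p\langle u,d_1\rangle^2\ge(1+\varepsilon)\tau$, then w.h.p. $d_1d_1^\top$ is the unique maximizer. If $p\langle u,d_1\rangle^2\le(1-\varepsilon)\tau$, then w.h.p. it is not a maximizer. Both statements are uniform in $u$ and $d_1$.*

Our failure results concern exact recovery by (1.1). They do not cover approximate recovery, or heuristics that update $G$ from earlier solutions.

## 3 Related works

1. **The program (1.1).** The closest work is Podosinnikova et al. (2019). The program, the conjecture, and the reduction of recovery to a fitting problem are theirs. We know of no later improvement of their bound $(2-\varepsilon)p\log p$, and of no earlier failure result below the conjectured threshold.

2. **Ellipsoid fitting.** Saunderson et al. (2012) asked how many Gaussian points in $\mathbb R^p$ lie on a common centered ellipsoid. Hsieh et al. (2023), Tulsiani and Wu (2023) and Bandeira et al. (2024) reached the order $p^2$. Misiakiewicz and Wen (2026), de la Cerda et al. (2026), and Koehler and Sohn (2026) proved the sharp threshold $p^2/4$. Maillard and Kunisky (2024) predicted by the replica method that the constant depends on the fluctuations of the norms. These works concern relative fluctuations of order $p^{-1/2}$. Theorem 2.5 treats much larger ones, with a subquadratic number of points.

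3. **Other algorithms.** FOOBI (De Lathauwer et al., 2007) handles order $p^2$ generic components by linear algebra. Our results show a limitation of (1.1), not of overcomplete ICA.

Our proofs use several known techniques:

- Gaussian min–max comparison (Gordon, 1985; Thrampoulidis et al., 2015);
- leave-one-out resolvent analysis (Silverstein and Bai, 1995);
- iterated truncation for Kashin representations (Lyubarskii and Vershynin, 2010);
- inexact certificates (Candès et al., 2013) and the small-ball method (Koltchinskii and Mendelson, 2015).

## 4 Preliminaries

### 4.1 Matrix concentration

**Lemma 4.1 (Hanson–Wright).** *Let $A\in\mathbb R^{q\times q}$ be symmetric, $g\sim N(0,I_q)$, and $w$ uniform on the unit sphere. Each of $|g^\top Ag-\operatorname{tr}A|$ and $|q\,w^\top Aw-\operatorname{tr}A|$ exceeds $C(\|A\|_F\sqrt x+\|A\|x)$ with probability at most $2e^{-x}$.*

The next lemma allows weights of both signs.

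**Lemma 4.2.** *Let $g_1,\dots,g_n$ be i.i.d. $N(0,I_q)$, let $c_j>-1$, and put $\pi_j=c_j/(1+c_j)$. With probability at least $1-Ce^{-x}$,*
$$\lambda_{\min}\Big(\sum_jc_jg_jg_j^\top\Big)\ge\sum_j\pi_j-q-C(\|\pi\|_2+\sqrt q)\sqrt x-C(1+\|\pi\|_\infty)x.$$

**Lemma 4.3.** *Let $w_1,\dots,w_n$ be i.i.d. uniform unit vectors in $\mathbb R^q$, with $n\le q^{2-\delta}$ and $\delta\in(0,1)$. Put $A_j=w_jw_j^\top-I/q$ and $K=(\langle A_j,A_l\rangle)_{j,l}$. Then $\|K-I\|\le q^{-\delta/3}$ w.h.p.*

### 4.2 Results regarding the scores

Define the *scores*
$$s_j=p\langle u,d_j\rangle^2\quad\text{(rank-one)},\qquad s_j=d_j^\top Gd_j-\operatorname{tr}G/p\quad\text{(Gaussian)}.$$
A feasible $B=\sum_j\beta_jd_jd_j^\top$ has $\sum_j\beta_j=1$. Its objective value is an increasing affine function of $\sum_j\beta_js_j$. Let $V$ be the maximum of this sum over feasible points. The program fails exactly when $V>\max_js_j$.

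**Lemma 4.4.** *Let $p\le k\le p^2$.*

*(a) For the rank-one objective, $\mathbb P(s_j\ge x)\le2e^{-x/2}$. If $x\to\infty$ and $x=o(p)$, this probability equals $e^{-(1+o(1))x/2}$. Moreover $\max_js_j=(2+o_P(1))\log k$, and w.h.p. the two largest scores differ by at least $\log^{-1/2}p$.*

*(b) For the Gaussian objective with $k\le p\log^6p$, there is $\zeta\sim N(0,I_k)$, independent of the components, such that $\|s-\zeta\|_\infty\le p^{-1/4}$ w.h.p. Both $\max_j\zeta_j$ and $-\min_j\zeta_j$ equal $(1+o_P(1))\sqrt{2\log k}$, and w.h.p. the two largest $\zeta_j$ differ by at least $\log^{-1}p$.*

### 4.3 Linear algebraic results

**Lemma 4.5.** *Let $U\subset d_1^\perp$ be a subspace and let $\bar d_j$ be the projection of $d_j$ onto $U$. Suppose that the matrices $\bar d_j\bar d_j^\top$, $j\ge2$, are linearly independent. Suppose also that some positive definite $Z$ on $U$ satisfies $\bar d_j^\top Z\bar d_j=s_1-s_j$ for all $j\ge2$. Then $d_1d_1^\top$ is the unique maximizer of (1.1).*

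*Proof.* For feasible $B=\sum_j\beta_jd_jd_j^\top$, the compression $\bar B=\sum_{j\ge2}\beta_j\bar d_j\bar d_j^\top$ is positive semidefinite. Hence $s_1-\sum_j\beta_js_j=\langle Z,\bar B\rangle\ge0$. Equality forces $\bar B=0$, and then $\beta_j=0$ for all $j\ge2$. ∎

## 5 Proof of failure for the Gaussian and rank-one objectives

### 5.1 Outline of the proof strategy

We weight each atom in proportion to its centered score. We then add a common positive weight just large enough to make the sum positive semidefinite. Lemma 4.2 gives the required amount with the correct constant.

### 5.2 Construction of the weights

**Lemma 5.1.** *Fix a small $\varepsilon>0$ and assume $k/p\to\infty$. Let $\xi_1,\dots,\xi_k$ be i.i.d. with law $N(0,1)$ or $\chi_1^2$, and let $\sigma^2$ be their variance. Let $y_1,\dots,y_k$ be i.i.d. $N(0,I_q)$, independent of $\xi$, with $q\in\{p-1,p\}$. There are weights $b_j$, depending only on $\xi$, with $\|b\|_\infty\le C\sqrt{p/k}$, such that with probability at least $1-e^{-cp}$,*
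$$\sum_jb_j\xi_j\ge(1-\varepsilon)\sigma\sqrt{pk},\qquad\sum_jb_jy_jy_j^\top\succeq\frac{\varepsilon p}2I,\qquad\sum_jb_j\|y_j\|_2^2\le(2+2\varepsilon)p^2.$$

*Proof.* Approximate $(1-\varepsilon/4)(\xi_1-\mathbb E\xi_1)/\sigma$ in $L^2$ by a bounded centered function $\varphi(\xi_1)$. We may arrange that $\mathbb E\varphi(\xi_1)^2<1$ and $\mathbb E[\varphi(\xi_1)\xi_1]>(1-\varepsilon/2)\sigma$. Put
$$f_j=\varphi(\xi_j)-\frac1k\sum_l\varphi(\xi_l),\qquad b_j=\sqrt{\frac pk}\,f_j+(2+\varepsilon)\frac pk.$$
By Bernstein's inequality, with probability at least $1-e^{-ck}$,
$$\sum_jf_j^2\le k,\qquad\sum_jf_j\xi_j\ge(1-\varepsilon/2)\sigma k,\qquad\sum_j|\xi_j|\le2k.$$
These bounds give the first claim, since $p=o(\sqrt{pk})$.

Condition on such a $\xi$. We have $\sum_jb_j=(2+\varepsilon)p$, $\sum_jb_j^2\le(1+o(1))p$ and $\|b\|_\infty=o(1)$. Hence
$$\sum_j\frac{b_j}{1+b_j}=\sum_jb_j-\sum_j\frac{b_j^2}{1+b_j}\ge(1+\varepsilon-o(1))p.$$
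Lemma 4.2, with $x=cp$ and $c$ small, gives the second claim. The last sum has mean $(2+\varepsilon)pq$. By Lemma 4.1 with $x=p$, it deviates from this mean by $O(p^{3/2})$. ∎

### 5.3 Lower bounds on the optimal value

**Proposition 5.2.** *Fix $\varepsilon>0$ and assume $k/p\to\infty$.*

*(a) For the rank-one objective and $k\le p^2$, we have $V\ge(1-\varepsilon)\sqrt{k/(2p)}$ with probability at least $1-e^{-cp}$.*

*(b) For the Gaussian objective and $k\le p\log^6p$, we have $V\ge(1-\varepsilon)\sqrt{k/(4p)}$ w.h.p.*

*Proof.* Write $d_j=g_j/\|g_j\|_2$ with $g_j$ standard Gaussian. We use $\widehat B=\sum_jb_jg_jg_j^\top\in W$, normalized by its trace. It suffices to prove the bounds with an absolute multiple of $\varepsilon$ in place of $\varepsilon$.

(a) Condition on $u$ and write $g_j=\gamma_ju+y_j$ with $y_j\in u^\perp$. Apply Lemma 5.1 to $\xi_j=\gamma_j^2$. With respect to $\mathbb Ru\oplus u^\perp$,
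$$\widehat B=\begin{pmatrix}a&v^\top\\v&S\end{pmatrix},\qquad a=\sum_jb_j\gamma_j^2,\quad v=\sum_jb_j\gamma_jy_j,\quad S=\sum_jb_jy_jy_j^\top.$$
Given $\gamma$, the vector $v$ is Gaussian with covariance $(\sum_jb_j^2\gamma_j^2)I$. With probability at least $1-e^{-cp}$ we have $\sum_j\gamma_j^2\le2k$, and therefore also
$$\|v\|_2^2\le Cp^2,\qquad(1-\varepsilon)\sqrt{2pk}\le a\le C\sqrt{pk}.$$
Thus $v^\top S^{-1}v\le Cp=o(a)$, so $\widehat B\succ0$. Also $\operatorname{tr}\widehat B\le(2+3\varepsilon)p^2$. Hence
$$V\ge\frac{pa}{\operatorname{tr}\widehat B}\ge(1-3\varepsilon)\sqrt{k/(2p)}.$$

(b) Apply Lemma 5.1 with $\xi=\zeta$ from Lemma 4.4 and $y_j=g_j$. Then $\widehat B\succ0$ and $\operatorname{tr}\widehat B\le(2+2\varepsilon)p^2$. By Lemmas 4.1 and 4.4, w.h.p. $\|g_j\|_2^2s_j=p(\zeta_j+O(p^{-1/4}))$ for all $j$. Since $\|b\|_1\le C\sqrt{pk}$,
$$V\ge\frac{\sum_jb_j\|g_j\|_2^2s_j}{\operatorname{tr}\widehat B}\ge\frac{(1-2\varepsilon)p\sqrt{pk}}{(2+2\varepsilon)p^2}.\qquad∎$$

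### 5.4 Concluding the proof

For the rank-one objective, Proposition 5.2(a) and Lemma 4.4(a) give, for every fixed $\varepsilon'>0$,
$$\mathbb P(\text{some atom is a maximizer})\le e^{-cp}+2k\exp\Big(-(1-\varepsilon')\sqrt{k/(8p)}\Big).$$
The first term is negligible because $\sqrt{k/p}\le\sqrt p$. This proves the upper bound in Theorem 2.10. When $k\ge(1+\varepsilon)8p\log^2p$ we have $\sqrt{k/(8p)}\ge(1+c)\log k$, so this bound tends to zero.

For the Gaussian objective and $(1+\varepsilon)8p\log p\le k\le p\log^6p$, Proposition 5.2(b) gives $V\ge(1+c)\sqrt{2\log k}$ w.h.p. By Lemma 4.4(b), this exceeds every score.

For both objectives, all larger $k$ are covered by Theorem 2.9, which is proved independently in Section 6. This proves part 2 of Theorem 2.4.

Finally, assume $s_1\le(1-\varepsilon)\tau$ in Theorem 2.11. If $\tau=2\log k$, then w.h.p. another atom has a larger score. Otherwise $k/p\to\infty$, and Proposition 5.2(a) applied to $d_2,\dots,d_k$ gives $V>s_1$ w.h.p. This proves the negative part of Theorem 2.11.

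## 6 Proof of Theorem 2.9

### 6.1 Reduction to a fixed matrix

Condition on $G$ and take it symmetric. If $k\ge p(p+1)/2$, then almost surely $W$ contains all symmetric matrices and no $d_j$ lies in the top eigenspace of $G$. The program then fails, so we assume $k\le p^2$.

Let $d$ be a uniform unit vector. The law of $d^\top Gd$ is continuous, so we may choose $\lambda$ with $\mathbb P(d^\top Gd\ge\lambda)=k^{-2}$. With probability at least $1-1/k$, every atom has value below $\lambda$. Put $Y=\lambda I-G$. It suffices to find a positive semidefinite $B\in W$ with $\langle Y,B\rangle<0$.

Almost surely $W$ contains the positive definite matrix $\sum_jd_jd_j^\top$. By conic duality, if no such $B$ exists, then
$$\text{there is }Z\succeq0\text{ with }d_j^\top Zd_j=d_j^\top Yd_j\text{ for all }j. \tag{6.1}$$
We show that w.h.p. (6.1) is false.

Let $\theta=C_1\log p$ for a large absolute constant $C_1$. Let $Y'=\min(Y,1)$, defined through the eigenvalues. Since $Y$ has a negative eigenvalue, continuity lets us multiply $Y$ by a positive scalar so that $\|Y'\|_F=\theta$.

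Let $F$ be the span of the eigenvectors of $Y$ with eigenvalue above $1$, and let $\Pi$ project onto $F^\perp$. Then $\dim F\le\theta^2$ and $\Pi(Y-Y')\Pi=0$.

Since $Y'\preceq Y$, we have $\mathbb P(d^\top Y'd\le0)\ge p^{-4}$. Lemma 4.1 then forces
$$\operatorname{tr}Y'\le C\theta\log p\le\theta^2/3.$$
Put $\nu=\theta^2+|\operatorname{tr}Y'|$.

### 6.2 Construction of a test matrix

Let $Q=I-Y'+\Pi$. Then
$$Q=\Pi Q\Pi\succeq\Pi,\qquad\|Q-2I\|_F\le2\theta,\qquad\langle Q,Y'\rangle\le2\operatorname{tr}Y'-\theta^2\le-\nu/4.$$
Let $Q_0$ be the traceless part of $Q$, and define
$$\beta(d)=\frac{\operatorname{tr}Q}p+\frac{p+2}2\,d^\top Q_0d,\qquad\widehat Q=\frac pk\sum_j\beta(d_j)d_jd_j^\top\in W.$$
The identity $\mathbb E[(d^\top Ad)dd^\top]=((\operatorname{tr}A)I+2A)/(p(p+2))$ gives $\mathbb E\widehat Q=Q$. By Lemma 4.1, $\beta(d)$ is subexponential with norm at most $C\theta$. The following three statements hold w.h.p.

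**(i)** $\|\widehat Q-Q\|\le\eta:=C\theta\sqrt{p\log p/k}$, and $\frac pk\sum_jd_jd_j^\top\preceq2I$.

To see this, replace $\beta$ by zero where $|\beta|>C\theta\log p$. With probability $1-o(1)$ this changes no summand, and it changes the mean by at most $p^{-5}$. The summands now have norm at most $C\theta p\log p/k$. By Cauchy–Schwarz, $\|\mathbb E\beta(d)^2dd^\top\|\le C\theta^2/p$, so the matrix variance is at most $C\theta^2p/k$. The matrix Bernstein inequality (Vershynin, 2018, Theorem 5.4.1) gives the first bound. The same inequality with $\beta=1$ gives the second.

**(ii)** $\langle\widehat Q,Y'\rangle\le-\nu/5$, and $\frac pk\sum_j|d_j^\top Y'd_j|\le C\nu$.

Both follow from Chebyshev's inequality, since $p\,d^\top Y'd$ has $L^4$ norm at most $C\nu$ and $\theta/\sqrt k\to0$.

**(iii)** Every symmetric $M$ with $\Pi M\Pi=0$ satisfies $\frac pk\sum_j|d_j^\top Md_j|\ge c\|M\|_F$.

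Indeed, take $\|M\|_F=1$ and $X=p\,d^\top Md$. Then $\mathbb EX^2=\frac p{p+2}((\operatorname{tr}M)^2+2)\ge1$, and Lemma 4.1 gives $\mathbb EX^4\le C(\mathbb EX^2)^2$. The Paley–Zygmund inequality yields $\mathbb P(|X|\ge1/2)\ge c$.

These matrices $M$ lie in a space of dimension at most $\theta^2p$. The sets $\{d:p|d^\top Md|\ge1/2\}$ therefore have VC dimension $O(\theta^2p)=o(k)$. By the VC uniform law of large numbers (Vershynin, 2018, Section 8.3), w.h.p. each of them contains at least $ck/2$ components.

### 6.3 Concluding the proof

Suppose that (i)–(iii) and (6.1) hold, and put $D=Z-(Y-Y')$. Then $d_j^\top Dd_j=d_j^\top Y'd_j$ for all $j$. Write $D=D_1+D_2$, where
$$D_2=\Pi D\Pi=\Pi Z\Pi\succeq0,\qquad\Pi D_1\Pi=0.$$
By (i)–(iii), $\|D_1\|_F\le C(\nu+\operatorname{tr}D_2)$. The rank of $D_1$ is at most $2\theta^2$, so
$$\|D\|_*\le C\theta(\nu+\operatorname{tr}D_2).$$
Since $\widehat Q\in W$,
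$$-\frac\nu5\ge\langle\widehat Q,Y'\rangle=\langle\widehat Q,D\rangle\ge\langle Q,D\rangle-\eta\|D\|_*\ge\operatorname{tr}D_2-C\eta\theta(\nu+\operatorname{tr}D_2).$$
For $C_0$ large, $C\eta\theta\le C'\sqrt{p\log^5p/k}\le1/10$, which is a contradiction. ∎

## 7 Proof of the recovery statements

### 7.1 General strategy

By Lemma 4.5, recovery reduces to Theorem 2.5. We prove that theorem by constructing an approximate fit from a squared resolvent and then correcting it exactly. Write
$$\mathcal A(Z)=(w_j^\top Zw_j)_{j\le n},\qquad N(r)=\|r\|_\infty+\|r\|_2/\sqrt q.$$

**Lemma 7.1.** *Under the assumptions of Theorem 2.5, w.h.p. there is $Z_0\succ0$ with $\|Z_0^{-1}\|\prec1$ and $N(t-\mathcal A(Z_0))\prec q^{-\delta/2}$.*

**Lemma 7.2.** *If $n\le q^{2-\delta}$, then w.h.p. every $r\in\mathbb R^n$ equals $\mathcal A(\Delta)$ for a symmetric $\Delta$ with $\|\Delta\|\prec N(r)$.*

### 7.2 Proof of Theorem 2.5

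Apply Lemma 7.2 to $t+r-\mathcal A(Z_0)$. The resulting $\Delta$ has $\|\Delta\|\prec q^{-\delta/4}$, which is $o(\lambda_{\min}(Z_0))$. Hence $Z=Z_0+\Delta$ is positive definite and $\mathcal A(Z)=t+r$. ∎

### 7.3 From fitting to recovery

If $k\le p$, the components are almost surely linearly independent. The feasible set is then the simplex spanned by the atoms, and part 1 of Theorem 2.4 is immediate. Assume from now on that $p\le k\le p^{2-\delta}$, and that $k\le p\log^6p$ in the Gaussian case. Use the following notation.

| Objective | $\xi_j$ | $\sigma^2$ | $q$ |
|---|---|---|---|
| Rank-one | $s_j-1$ | $2$ | $p-2$ |
| Gaussian | $\zeta_j$ | $1$ | $p-1$ |

Fix a small $\varepsilon'>0$. Call the index $i$ *admissible* if $\xi_i\ge\sqrt{\log p}$ and the numbers $t_j=1-\xi_j/\xi_i$, $j\ne i$, satisfy the assumptions of Theorem 2.5 with $\varepsilon'$ in place of $\varepsilon$.

**An admissible atom is recovered.** Take $i=1$.

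In the rank-one case, condition on $u$ and $d_1$, and fix a $q$-dimensional subspace $U$ orthogonal to both. Write $\bar d_j=\rho_jw_j$ with $\rho_j=\|\bar d_j\|_2$. Given the projections of the $d_j$ onto $U^\perp$, the $w_j$ are i.i.d. uniform on the unit sphere of $U$. These projections determine all $s_j$ and $\rho_j$.

By Lemma 4.1, $\max_{j\ge2}(1-\rho_j^2)\le C\log p/p$ outside an event of probability $p^{-5}$. After dividing $Z$ by $\xi_1$, Lemma 4.5 asks for
$$w_j^\top Zw_j=t_j/\rho_j^2=t_j+r_j,\qquad N(r)\prec p^{-1/2}.$$
If the index $1$ is admissible, Theorem 2.5 with $\delta/2$ provides such a $Z$ with conditional probability $1-o(1)$.

In the Gaussian case, condition on $\zeta$ and $d_1$, and take $U=d_1^\perp$. The $w_j$ are again i.i.d. uniform. The required values are $(s_1-s_j)/(\xi_1\rho_j^2)=t_j+r_j$, and $N(r)\prec p^{-1/4}$ w.h.p. by Lemma 4.4(b). Theorem 2.5 applies with $\delta=9/10$. Here $r$ depends on the components, which is allowed because that theorem is uniform in $r$.

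In both cases the linear independence in Lemma 4.5 holds almost surely, since $k\le q(q+1)/2$.

**Checking condition (2.1).** Suppose that $\xi_i\ge\sqrt{\log p}$ is the largest of the $\xi_j$, and put $\kappa=\log^{-1/4}p$. We have
$$|\sqrt{t_j}-1|=\frac{|\xi_j|}{\xi_i(1+\sqrt{t_j})},$$
and $t_j\ge1-\kappa$ whenever $\xi_j\le1/\kappa$. Therefore
$$\sum_{j\ne i}(\sqrt{t_j}-1)^2\le\frac1{\xi_i^2}\sum_{j\ne i}\Big[\frac{\xi_j^2}{4(1-\kappa)}+\xi_j^2\mathbf 1\{\xi_j>1/\kappa\}\Big]\le(1+o_P(1))\frac{\sigma^2k}{4\xi_i^2}. \tag{7.1}$$
The last step uses Chebyshev's and Markov's inequalities. The random $\xi_j$ are i.i.d., with second moment $\sigma^2+o(1)$ and bounded fourth moment.

### 7.4 Concluding the proof

**Theorem 2.4, part 1.** Let $i$ maximize $\xi_i$. By Lemma 4.4, w.h.p. all $t_j$ lie in $[\log^{-2}q,4]$. Also, $4\xi_i^2/\sigma^2\ge(1-o_P(1))k_*/p$ for both objectives. So (7.1) is at most $(1-\varepsilon+o_P(1))p$, and $i$ is admissible w.h.p.

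In the Gaussian case $i$ is a function of $\zeta$, and Section 7.3 applies directly. In the rank-one case, at most one index is admissible. For each fixed $i$,
$$\mathbb P(i\text{ is admissible but not recovered})\le o(1)\,\mathbb P(i\text{ is admissible})+p^{-5}.$$
Summing over $i$ completes the proof. ∎

**Theorem 2.11, positive part.** Suppose $s_1\ge(1+\varepsilon)\tau$. By Lemma 4.4(a), w.h.p. $c\le t_j\le4$ for all $j\ge2$. The bound (7.1) is at most $((1+\varepsilon)^{-2}+o_P(1))p$. Thus the index $1$ is admissible w.h.p., and Section 7.3 applies. ∎

**Theorem 2.10, lower bound.** In this range $\tau=\sqrt{k/(2p)}$. The events that a given atom is the unique maximizer are disjoint. For every fixed $\varepsilon'>0$, Theorem 2.11 and Lemma 4.4(a) give
$$\mathbb P(\text{success})\ge(1-o(1))\,k\,\mathbb P\big(s_1\ge(1+\varepsilon')\tau\big)=k\exp\Big(-(1+\varepsilon'+o(1))\sqrt{k/(8p)}\Big).$$
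Since $\varepsilon'$ is arbitrary, the claim follows. ∎

## 8 Discussion of the Appendix

Appendix A proves Lemmas 4.1–4.4. Appendix B constructs the approximate fit of Lemma 7.1, and Appendix C proves the correction result, Lemma 7.2.

## Appendix A. Proofs of auxiliary lemmas from Section 4

### A.1 Proof of Lemma 4.1

The Gaussian statement follows from the standard moment generating function bound for quadratic forms (Vershynin, 2018, Section 6.2). For the sphere, subtract a multiple of $I$ so that $\operatorname{tr}A=0$. This does not increase $\|A\|_F$ and at most doubles $\|A\|$. With $w=g/\|g\|_2$ we have $\mathbb E[g^\top Ag\mid w]=q\,w^\top Aw$. Jensen's inequality transfers the moment generating function bound. ∎

### A.2 Proof of Lemma 4.2

We use Gordon's comparison theorem (Gordon, 1985). Let $X_{ia}$ and $X'_{ia}$ be centered Gaussian arrays with equal variances. Suppose that their covariances agree when the first indices agree, and that $\mathbb EX_{ia}X_{i'a'}\ge\mathbb EX'_{ia}X'_{i'a'}$ otherwise. Then $\min_i\max_a(X_{ia}+\psi_{ia})$ stochastically dominates $\min_i\max_a(X'_{ia}+\psi_{ia})$ for any deterministic $\psi$.

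Let $\Gamma$ have rows $g_j^\top$. Fix $\lambda\in\mathbb R$ and put $\mathcal K=\{y:\sum_jc_jy_j^2\le\lambda\}$. The smallest eigenvalue is at most $\lambda$ exactly when $\Gamma v\in\mathcal K$ for some unit vector $v$. We may assume that $\mathcal K$ is nonempty.

Let $\gamma\in\mathbb R$, $h\in\mathbb R^n$ and $h'\in\mathbb R^q$ be independent standard Gaussians, independent of $\Gamma$. For $i=(v,y)\in S^{q-1}\times\mathcal K$ and $a\in S^{n-1}$, take
$$X_{ia}=a^\top\Gamma v+\gamma,\qquad X'_{ia}=a^\top h+v^\top h',\qquad\psi_{ia}=-a^\top y.$$
The difference of the covariances is $(1-\langle a,a'\rangle)(1-\langle v,v'\rangle)$, which is nonnegative and vanishes when $v=v'$. Passing to the limit along finite subsets shows that $\min_v\operatorname{dist}(\Gamma v,\mathcal K)+\gamma$ stochastically dominates $\operatorname{dist}(h,\mathcal K)-\|h'\|_2$. Since $\mathbb P(\gamma\le0)=1/2$,
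$$\mathbb P(\lambda_{\min}\le\lambda)\le2\,\mathbb P\big(\operatorname{dist}(h,\mathcal K)\le\|h'\|_2\big).$$

For $c_j>-1$, the minimum of $(h_j-y_j)^2+c_jy_j^2$ over $y_j$ is $\pi_jh_j^2$. Hence $\operatorname{dist}(h,\mathcal K)^2\ge\sum_j\pi_jh_j^2-\lambda$, and
$$\mathbb P(\lambda_{\min}\le\lambda)\le2\,\mathbb P\Big(\sum_j\pi_jh_j^2-\|h'\|_2^2\le\lambda\Big).$$
Lemma 4.1 finishes the proof. ∎

### A.3 Proof of Lemma 4.3

We use Theorem 5.62 of Vershynin (2012). If $v_1,\dots,v_n$ are independent unit vectors in $\mathbb R^m$ with $n\le m$ and $\mathbb Ev_jv_j^\top=I/m$, their Gram matrix $K'$ satisfies
$$\mathbb E\|K'-I\|\le C\Big(\log n\cdot\mathbb E\max_j\sum_{l\ne j}\langle v_j,v_l\rangle^2\Big)^{1/2}.$$
Take $v_j=A_j/\sqrt{1-1/q}$ in the space of traceless symmetric matrices, whose dimension is $m=(q-1)(q+2)/2$. These are unit vectors. They are isotropic because $\mathbb E\langle A_j,M\rangle^2=2\|M\|_F^2/(q(q+2))$ for traceless symmetric $M$.

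Since $\langle A_j,A_l\rangle=\langle w_j,w_l\rangle^2-1/q$, Lemma 4.1 bounds the expected maximum by $Cn\log^2q/q^2$. Thus $\mathbb E\|K-I\|\prec q^{-\delta/2}$, and Markov's inequality applies. ∎

### A.4 Proof of Lemma 4.4

(a) The upper tail bound is the standard estimate for spherical caps. The matching lower bound follows from the density of $\langle u,d_j\rangle$, which is proportional to $(1-y^2)^{(p-3)/2}$.

With $d_j=g_j/\|g_j\|_2$, Lemma 4.1 gives $\max_j|s_j-\langle u,g_j\rangle^2|\le p^{-1/3}$ w.h.p. For $k$ independent $\chi_1^2$ variables, the maximum is $(2+o_P(1))\log k$, and the gap between the two largest converges in law to an exponential variable (Leadbetter et al., 1983, Chapters 1–2).

(b) Given the components, $s\sim N(0,K)$, where $K$ is the matrix of Lemma 4.3 for $d_1,\dots,d_k$. It is almost surely invertible. Hence $\zeta=K^{-1/2}s$ is standard Gaussian and independent of the components.

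Lemma 4.3 with $\delta=9/10$ gives $\|K^{1/2}-I\|\le p^{-3/10}$ w.h.p. Each entry of $s-\zeta=(K^{1/2}-I)\zeta$ is then conditionally Gaussian with standard deviation at most $p^{-3/10}$, and a union bound applies. The remaining claims are the classical limits for Gaussian extremes. In particular, the top gap multiplied by $\sqrt{2\log k}$ converges in law to an exponential variable. ∎

## Appendix B. Proof of Lemma 7.1

Write $w_j=x_j/\|x_j\|_2$ with $x_j\sim N(0,I_q/q)$. Put $\omega=q^{-\delta/2}$, so that $\sqrt n/q\le\omega$ and $q^{-1/2}\le\omega$. Define
$$b_j=t_j^{-1/2}-1,\qquad\pi_j=\frac{b_j}{1+b_j}=1-\sqrt{t_j},\qquad z=1-\frac1q\sum_j\pi_j,$$
$$H=zI+\sum_jb_jx_jx_j^\top,\qquad H_j=H-b_jx_jx_j^\top.$$
The assumptions give
$$|\pi_j|\le1,\qquad\|\pi\|_2^2\le(1-\varepsilon)q,\qquad-\tfrac12\le b_j\le\log q,\qquad\|b\|_2\le\sqrt q\log q.$$
We will take $Z_0$ proportional to $H^{-2}$. Lemmas 4.1 and 4.2 are used below with $x=C\log q$, so that union bounds over $j$ are allowed.

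**Step 1: the spectrum of $H$.** Let $\eta=\varepsilon/4$ and apply Lemma 4.2 with $c_j=(1+\eta)b_j>-1$. Since $b_j/(1+(1+\eta)b_j)=\pi_j/(1+\eta\pi_j)$,
$$\lambda_{\min}(H)\ge1-\frac1{1+\eta}-\frac1q\sum_j\frac{\eta\pi_j^2}{1+\eta\pi_j}-o(1)\ge\eta\Big(\frac1{1+\eta}-\frac{1-\varepsilon}{1-\eta}\Big)-o(1)\ge\frac{\varepsilon^2}9.$$
Next apply Lemma 4.2 with $c_j=-b_j/\ell$, where $\ell=2\log q$. This gives
$$\lambda_{\max}(H)\le1+\ell+\frac1q\sum_j\Big(\frac{b_j}{1-b_j/\ell}-\frac{b_j}{1+b_j}\Big)+o(1)\le C\log^2q,$$
because each summand is at most $Cb_j^2$. Deleting one term changes the deterministic bounds by $o(1)$. Hence w.h.p. the spectra of $H$ and all $H_j$ lie in $[c,\,C\log^2q]$.

**Step 2: leave-one-out estimates.** Put
$$R=H^{-1},\quad R_j=H_j^{-1},\quad m=\frac{\operatorname{tr}R}q,\quad m_2=\frac{\operatorname{tr}R^2}q,\quad a_j=x_j^\top R_jx_j,\quad a_j'=x_j^\top R_j^2x_j.$$
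By Step 1, $m$, $m_2$ and their reciprocals are $O_\prec(1)$. The differences $R-R_j$ and $R^2-R_j^2$ have rank at most two and bounded norm. Since $x_j$ is independent of $H_j$, Lemma 4.1 gives, w.h.p. for all $j$,
$$a_j=m+O_\prec(q^{-1/2}),\qquad a_j'=m_2+O_\prec(q^{-1/2}),\qquad\|x_j\|_2^2=1+O_\prec(q^{-1/2}).$$
The Sherman–Morrison formula gives $Rx_j=R_jx_j/(1+b_ja_j)$. In particular,
$$1+b_ja_j=\frac{a_j}{x_j^\top Rx_j}\ge\frac{\lambda_{\min}(H)}{\lambda_{\max}(H_j)}\ge\frac c{\log^2q}.$$
The same lower bound, with a smaller $c$, holds for $1+b_jm$.

**Step 3: $m$ is close to $1$.** Expanding $\operatorname{tr}(HR)=q$ and $\operatorname{tr}(HR^2)=qm$ gives
$$1=zm+\frac1q\sum_j\frac{b_ja_j}{1+b_ja_j},\qquad m=zm_2+\frac1q\sum_j\frac{b_ja_j'}{(1+b_ja_j)^2}.$$
Replacing $a_j$ by $m$ and $a_j'$ by $m_2$ costs $O_\prec(q^{-3/2}\|b\|_1)=O_\prec(\omega)$. Thus
$$\frac1m=z+\frac1q\sum_j\frac{b_j}{1+b_jm}+O_\prec(\omega),\qquad\frac m{m_2}=z+\frac1q\sum_j\frac{b_j}{(1+b_jm)^2}+O_\prec(\omega). \tag{B.1}$$

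Consider the interval of $y>0$ on which every $1+b_jy$ is positive. It contains $1$ and $m$. On it, define
$$\phi(y)=\frac1q\sum_j\frac{b_j}{1+b_jy}-\frac1y,\qquad\psi(y)=y^2\phi'(y)=1-\frac1q\sum_j\Big(\frac{b_jy}{1+b_jy}\Big)^2.$$
The function $\psi$ is nonincreasing. Also $\phi(1)=-z$, and $\psi(1)\ge\varepsilon$ by (2.1).

The first relation in (B.1) says that $\phi(m)=\phi(1)+O_\prec(\omega)$. Subtracting the second relation from the first and multiplying by $m$ gives
$$\psi(m)=m^2/m_2+O_\prec(\omega).$$
Both $\psi(1)$ and $\psi(m)$ are therefore at least a negative power of $\log q$. By monotonicity, the same is true of $\psi$, and hence of $\phi'$, between $1$ and $m$. The mean value theorem gives $|m-1|\prec\omega$.

**Step 4: the approximate fit.** Let $Z_0=R^2/m_2$. Step 1 gives $\|Z_0^{-1}\|\prec1$. Since $t_j=(1+b_j)^{-2}$,
$$w_j^\top Z_0w_j=\frac{a_j'}{m_2\|x_j\|_2^2(1+b_ja_j)^2}=t_j+O_\prec\big(q^{-1/2}+|b_j|\omega\big).$$
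The residual has maximum norm $O_\prec(\omega)$ and Euclidean norm $O_\prec(\sqrt{n/q}+\|b\|_2\omega)=O_\prec(\sqrt q\,\omega)$. ∎

## Appendix C. Proof of Lemma 7.2

Let $A_j$ and $K$ be as in Lemma 4.3, and put $T(r)=\sum_jr_jA_j$.

**Step 1: a uniform eigenvalue bound.** We claim that w.h.p., for all $r\in\mathbb R^n$ and all $i\le q$, the $i$-th largest eigenvalue satisfies
$$\lambda_i(T(r))\le\Lambda\Big(N(r)+\frac{\sqrt n}{q\sqrt i}\|r\|_2\Big),\qquad\Lambda=C\log q. \tag{C.1}$$

Fix an orthogonal projection $P$ of rank $i$, and define $X_j\ge0$ by
$$q|\langle A_j,P\rangle|=C\big(\sqrt{iX_j}+X_j\big),$$
with the constant of Lemma 4.1. The $X_j$ are independent and $\mathbb P(X_j>x)\le2e^{-x}$. Put $\ell=\log(2q^2)$ and $X_j^+=(X_j-\ell)_+$. Then $\mathbb Ee^{X_j^+/2}\le1+q^{-2}$, so
$$\mathbb P\Big(\sum_jX_j^+>2x+2\Big)\le e^{-x}.$$

The rank-$i$ projections have a $q^{-2}$-net in operator norm of size at most $(5q^2)^{qi}$. A union bound shows that w.h.p. $\sum_jX_j^+\le Cqi\log q$ for every $i$ and every net point. Since $X_j\le\ell+X_j^+$, Cauchy–Schwarz gives, for every $r$,
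$$\begin{aligned}|\langle T(r),P\rangle|&\le\frac Cq\Big[\sqrt i\,\|r\|_2\Big(n\ell+\sum_jX_j^+\Big)^{1/2}+\ell\sqrt n\,\|r\|_2+\|r\|_\infty\sum_jX_j^+\Big]\\&\le C\log q\,\Big(iN(r)+\frac{\sqrt{in}}q\|r\|_2\Big).\end{aligned}$$
Passing from the net to an arbitrary $P$ costs at most $nq^{-2}\|r\|_\infty\le N(r)$. Finally, $i\lambda_i(T)\le\max_P\langle T,P\rangle$, which proves (C.1).

**Step 2: one correction.** Work on the events of (C.1) and Lemma 4.3. Given $r$, clip the eigenvalues of $T=T(r)$ to $[-\Lambda N(r),\Lambda N(r)]$. Call the result $T'$, and let $T''=T-T'$. Applying (C.1) to $r$ and $-r$ gives
$$\|T''\|_F^2\le2\Lambda^2\frac n{q^2}\|r\|_2^2\sum_{i\le q}\frac1i\prec q^{-\delta}\|r\|_2^2.$$
Let $\Delta_1$ be the traceless part of $T'$. Then $\|\Delta_1\|\le2\Lambda N(r)$ and $\mathcal A(\Delta_1)_j=\langle A_j,T'\rangle$. The new residual is
$$r'=r-\mathcal A(\Delta_1)=(I-K)r+(\langle A_j,T''\rangle)_j.$$
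It satisfies
$$\|r'\|_2\le\|K-I\|\,\|r\|_2+\|K\|^{1/2}\|T''\|_F\le q^{-\delta/4}\|r\|_2,\qquad\|r'\|_\infty\le\|r\|_\infty+2\Lambda N(r).$$
In particular, $N(r')\le3\Lambda N(r)$.

**Step 3: iteration.** Repeat Step 2 a total of $J=\lceil2/\delta\rceil$ times. This is allowed because (C.1) holds for all $r$ simultaneously. The corrections have total operator norm at most $2J(3\Lambda)^JN(r)\prec N(r)$. The remaining residual $\tilde r$ satisfies
$$\|\tilde r\|_2\le\|r\|_2/\sqrt q\le N(r).$$
The traceless matrix $\Delta_*=T(K^{-1}\tilde r)$ satisfies $\mathcal A(\Delta_*)=\tilde r$ and
$$\|\Delta_*\|^2\le\|\Delta_*\|_F^2=\tilde r^\top K^{-1}\tilde r\le2N(r)^2.$$
The sum of $\Delta_*$ and the earlier corrections is the required $\Delta$. ∎
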